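\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{general}{Theorem 1$'$}

\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\df}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Persuasion and Delegation Trace One Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolotilin and Zapechelnyuk showed that balanced delegation and monotone persuasion are equivalent. This paper gives a direct proof. Comparing one deviation in each problem shows that the agent's two decision rules are mutually inverse, and Fubini's theorem then equates the payoffs. The argument extends to weak single crossing, where the 2019 statement of the equivalence needs a correction for ties.

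\bigskip
\noindent\emph{JEL Classification:} D82, D83
\end{abstract}

\maketitle

\section{Introduction}

A principal who cannot pay an agent can still limit what he may do or what he gets to know. The first instrument is the subject of the theory of delegation (Holmstr\"om, 1984), and the second of the theory of persuasion (Kamenica and Gentzkow, 2011).

Kolotilin and Zapechelnyuk (2019), henceforth KZ, discovered that the two theories contain the same optimization problem. A closed subset of the unit interval can be read as a menu of decisions or as a list of cutoffs that partition the states. If states and decisions trade places in the marginal payoffs, both readings give the principal the same expected payoff, up to a constant.

This paper derives their theorem from one inequality. Let $y(t)$ be the agent's decision in state $t$ of the delegation problem, and $z(s)$ his decision in state $s$ of the persuasion problem. Then
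\[
(y(t)-s)(z(s)-t)\le 0\quad\text{for all $s$ and $t$},
\]
since otherwise he would have a profitable deviation in one of the problems. So the graphs of $y$ and $z$ lie on one increasing curve in the unit square. The two expected payoffs are the two iterated integrals over the region on one side of this curve.

KZ give two proofs. The first introduces a third problem, in which a privately informed agent selects a test and then a binary action, and reduces it to each of the original problems. The second, in their appendix, conditions both players' marginal payoffs on the partition, describes the agent's optimal decisions in each problem by the sign of his conditional marginal payoff, and handles ties with set-valued integrals. The proof below needs no third problem and never solves for the agent's decisions. It does not condition the principal's payoff on the partition, and it needs no argument that ties are rare.

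The journal version (Kolotilin and Zapechelnyuk, 2025) establishes the equivalence for monotone stochastic mechanisms, with the deterministic result as a consequence. I treat only deterministic mechanisms. My comparisons and theorem numbers refer to the 2019 text, and I have not checked them against the journal text. For linear payoffs, Kleiner, Moldovanu, and Strack (2021) obtain a related equivalence by majorization, and Kleiner (2022) explains the connection in terms of convex functions.

Several ingredients are borrowed. The exchange of states and decisions is due to KZ, and so is the idea of writing both payoffs as integrals over one region of the square. Passing from a monotone rule to its inverse by changing the order of integration is familiar from nonlinear pricing and screening (Goldman, Leland, and Sibley, 1984; Wilson, 1993; N\"oldeke and Samuelson, 2007; Augias, 2026). Playing two optimality conditions against each other is the usual method of monotone comparative statics (Milgrom and Shannon, 1994). What this paper adds is the comparison of optimality conditions \emph{across} the two problems, in Lemma~\ref{L:inv}.

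Section~\ref{s:model} sets up the problems, and Section~\ref{s:equiv} contains the theorem and its entire proof. Section~\ref{s:gen} turns to weak single crossing. It gives a counterexample to Theorem~1$'$ of KZ and states a corrected version, which is proved in the appendix. Section~\ref{s:conc} concludes.

\section{Two Problems}\label{s:model}

\subsection{Primitives}
The model is that of KZ. A state $\theta$ is drawn uniformly from $[0,1]$, and the agent (he) takes a decision $x\in[0,1]$. He receives $U(\theta,x)$, and the principal (she) receives $V(\theta,x)$. So that expectations exist, $U(\cdot,0)$ and $V(\cdot,0)$ are taken to be integrable. A prime denotes the derivative in the decision. Let $\mathcal P$ be the class of \emph{primitives} $(U,V)$ such that

(A$_1$) $U'$ and $V'$ exist and are continuous on $[0,1]^2$;

(A$_2$) $U'$ strictly increases with the state and strictly decreases with the decision.

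The principal's instrument is a closed set $\Pi\subset[0,1]$ with $0,1\in\Pi$.

\subsection{Balanced Delegation Problem}
Write $(U_D,V_D)$ for the primitive and $t$ for the state. The agent knows $t$ and must pick a decision from $\Pi$. A \emph{best response} is any function $y$ with
\[
y(t)\in\operatorname*{arg\,max}_{x\in\Pi}U_D(t,x)\quad\text{for all $t$}.
\]
The principal chooses $\Pi$ to maximize $\E[V_D(t,y(t))]$.

\subsection{Monotone Persuasion Problem}
Write $(U_P,V_P)$ for the primitive and $s$ for the state. The neighbours of $s$ in $\Pi$ are
\[
a(s)=\max\{r\in\Pi:r\le s\}\quad\text{and}\quad b(s)=\inf\{r\in\Pi:r>s\},
\]
with $b(1)=1$. Both belong to $\Pi$, which is closed. The \emph{cell} of $s$ is $[a(s),b(s))$ if $a(s)<b(s)$, and $\{s\}$ otherwise. The agent learns only the cell, so his posterior is uniform on it (a point mass if the cell is a singleton). He may pick any decision. A \emph{best response} is any function $z$ that is constant on cells and satisfies
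\[
z(s)\in\operatorname*{arg\,max}_{x\in[0,1]}\E[U_P(r,x)\mid r\text{ is in the cell of }s]\quad\text{for all $s$}.
\]
The principal chooses $\Pi$ to maximize $\E[V_P(s,z(s))]$.

In both problems, best responses exist by continuity and compactness.

\subsection{An Example}
Give the agent the payoff $-(\theta-x)^2$ in both problems, and let $\Pi=\{0,\frac13,1\}$. Under persuasion, he chooses $\frac16$ on $[0,\frac13)$ and $\frac23$ on $[\frac13,1)$. Under delegation, he moves from $0$ to $\frac13$ at $t=\frac16$, and from $\frac13$ to $1$ at $t=\frac23$. Each rule jumps at the values taken by the other, so they draw the same staircase with the axes exchanged.

\section{Equivalence}\label{s:equiv}

\subsection{Main Result}
Two primitives are \emph{equivalent} if, for some constants $\alpha>0$ and $\beta$, the equality $\E[V_D(t,y(t))]=\alpha\,\E[V_P(s,z(s))]+\beta$ holds for every $\Pi$ and all best responses $y$ and $z$. Call them \emph{transposes} if, for all $s$ and $t$,
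\begin{equation}\label{E:uv}
u(s,t):=U_P'(s,t)=-U_D'(t,s)\quad\text{and}\quad v(s,t):=V_P'(s,t)=-V_D'(t,s).
\end{equation}

\begin{theorem}[KZ]\label{T:1}
Every $(U_D,V_D)\in\mathcal P$ is equivalent to the primitive in $\mathcal P$ defined by
\begin{equation}\label{E:DP}
U_P(s,x)=-\int_0^x U_D'(t,s)\,\df t,\qquad V_P(s,x)=-\int_0^x V_D'(t,s)\,\df t.
\end{equation}
Every $(U_P,V_P)\in\mathcal P$ is equivalent to the primitive in $\mathcal P$ defined by
\begin{equation}\label{E:PD}
U_D(t,x)=\int_x^1 U_P'(s,t)\,\df s,\qquad V_D(t,x)=\int_x^1 V_P'(s,t)\,\df s.
\end{equation}
More generally, for any transposes in $\mathcal P$, any $\Pi$, and any best responses $y$ and $z$,
\begin{equation}\label{E:main}
\E[W_D(t,y(t))-W_D(t,1)]=\E[W_P(s,z(s))-W_P(s,0)]\quad\text{for $W=U,V$}.
\end{equation}
\end{theorem}

Differentiating \eqref{E:DP} or \eqref{E:PD} gives \eqref{E:uv}. Under \eqref{E:uv}, assumptions (A$_1$) and (A$_2$) say the same thing for either primitive: $u$ and $v$ are continuous, and $u$ strictly increases in $s$ and strictly decreases in $t$. So both constructions yield transposes in $\mathcal P$. It remains to prove \eqref{E:main}, which gives equivalence with $\alpha=1$ and $\beta=\E[V_D(t,1)]-\E[V_P(s,0)]$.

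\subsection{Decisions}
For $a\le b$, let $m(a,b,t)$ be the average of $u(\cdot,t)$ over $[a,b]$, with $m(a,a,t)=u(a,t)$. This average is nondecreasing in $a$ and $b$, and strictly decreasing in $t$. By \eqref{E:uv}, it measures the agent's incentives in both problems:
\begin{itemize}
\item under delegation, lowering the decision from $b$ to $a$ in state $t$ gains him $(b-a)\,m(a,b,t)$;
\item under persuasion, raising the decision from $x_1$ to $x_2$ in a cell with endpoints $a$ and $b$ gains him $\int_{x_1}^{x_2}m(a,b,q)\,\df q$.
\end{itemize}

\begin{lemma}\label{L:inv}
Any best responses $y$ and $z$ satisfy
\begin{equation}\label{E:inv}
(y(t)-s)(z(s)-t)\le0\quad\text{for all $s,t\in[0,1]$}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and $t$, and write $y,z,a,b$ for $y(t),z(s),a(s),b(s)$.

Suppose that $y>s$ and $z>t$. Then $a<y$, and $b\le y$ because $y\in\Pi$. The agent gains neither by replacing $y$ with $a$ nor by replacing $z$ with $t$. These two facts are the outer inequalities in the contradiction
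\[
0\ \ge\ m(a,y,t)\ \ge\ m(a,b,t)\ >\ \frac1{z-t}\int_t^z m(a,b,q)\,\df q\ \ge\ 0.
\]
Suppose that $y<s$ and $z<t$. Then $y<b$, and $y\le a$ because $y\in\Pi$. The agent gains neither by replacing $y$ with $b$ nor by replacing $z$ with $t$, which gives the contradiction
\[
0\ \le\ m(y,b,t)\ \le\ m(a,b,t)\ <\ \frac1{t-z}\int_z^t m(a,b,q)\,\df q\ \le\ 0.\qedhere
\]
\end{proof}

\subsection{Payoffs}
\begin{lemma}\label{L:fub}
If $y,z:[0,1]\to[0,1]$ satisfy \eqref{E:inv}, then both are nondecreasing and, for every integrable $w$ on $[0,1]^2$,
\begin{equation}\label{E:fub}
\int_0^1\!\!\int_{y(t)}^1 w(s,t)\,\df s\,\df t=\int_0^1\!\!\int_0^{z(s)}w(s,t)\,\df t\,\df s.
\end{equation}
\end{lemma}

\begin{proof}
If $y(t_2)<s<y(t_1)$, then \eqref{E:inv} gives $t_2\le z(s)\le t_1$. So $y$ is nondecreasing, and by symmetry so is $z$. Hence both are measurable, and their graphs have zero area. Off the two graphs, \eqref{E:inv} says that $s>y(t)$ if and only if $t<z(s)$. Now apply Fubini's theorem.
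\end{proof}

By \eqref{E:uv}, equation \eqref{E:fub} with $w=u$ and with $w=v$ is exactly \eqref{E:main}. This proves Theorem~\ref{T:1}.\qed

\section{General Equivalence}\label{s:gen}

\subsection{Primitives}
KZ also consider payoffs that are only absolutely continuous in the decision. In this case, \eqref{E:uv} means that the payoffs are indefinite integrals of the given functions $u$ and $v$, with the signs shown there. In terms of these functions, their assumptions are as follows.\footnote{I make explicit the joint integrability that their proof also uses. Their \emph{upcrossing} property says precisely that the sign of a function, valued in $\{-1,0,1\}$, is nondecreasing.}

($\bar{\rm A}_1$) $u$ and $v$ are integrable on $[0,1]^2$, and also in each variable for every value of the other;

($\bar{\rm A}_2$) $\sgn u(s,t)$ is nondecreasing in $s$, and $\sgn\int u(s,t)\,\df H(s)$ is nonincreasing in $t$ for every distribution $H$.

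Only uniform distributions on intervals and point masses will be needed for $H$. The assumptions concern $u$ and $v$ alone, so \eqref{E:DP} and \eqref{E:PD} again map admissible primitives to admissible transposes.

\subsection{Ties}
The agent can now be indifferent with positive probability. Theorem~1$'$ of KZ asserts that the \emph{sets} of the principal's payoffs generated by all best responses agree, up to an increasing affine map that does not depend on $\Pi$. This assertion is too strong.

Let $u=0$ and $v(s,t)=1-2s$. Then all decisions are optimal for the agent, and
\[
V_D(t,x)=x^2-x,\qquad V_P(s,x)=(1-2s)x.
\]
For $\Pi=\{0,1\}$, both sets are $\{0\}$, which forces $\beta=0$. For $\Pi=[0,1]$, the set is $[-\frac14,0]$ under delegation and $[-\frac14,\frac14]$ under persuasion. No $\alpha>0$ reconciles them.\footnote{If the persuaded agent could break ties differently within a cell, the assertion would fail already at $\Pi=\{0,1\}$, where the sets would be $\{0\}$ and $[-\frac14,\frac14]$. The proof in KZ treats every measurable subset of the region of indifference as attainable in both problems. But attainable regions have the form $\{s>y(t)\}$ in one problem and $\{t<z(s)\}$ in the other.}

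\subsection{Equivalence}
The payoff $\frac14$ in this example comes from a decision that falls as the state rises. Once such best responses are excluded, the assertion holds under the original assumptions. Write $\ul y,\ol y$ and $\ul z,\ol z$ for the pointwise lowest and highest best responses.

\begin{general}
Consider transposes that satisfy $(\bar{\rm A}_1)$ and $(\bar{\rm A}_2)$, and any $\Pi$.

$1.$ The four extreme best responses are nondecreasing, and \eqref{E:main} holds for the pairs $(\ul y,\ol z)$ and $(\ol y,\ul z)$.

$2.$ If the agent's optimal decision is unique in almost every state of one problem, then the same is true in the other, and \eqref{E:main} holds for all best responses.

$3.$ Every nondecreasing best response in one problem satisfies \eqref{E:main} with some nondecreasing best response in the other. Thus, the sets of payoffs generated by nondecreasing best responses agree, up to a constant that does not depend on $\Pi$.
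\end{general}

Part 1 covers ties broken in the principal's favour when $v\ge0$, as in the prosecutor's problem of Kamenica and Gentzkow (2011). Part 2 gives the conclusion of KZ, with no restriction on best responses, whenever ties have probability zero. In particular, it applies when the crossing in $t$ is strict, since $m(a,b,\cdot)$ then has at most one zero and the persuaded agent's decision is unique.

\section{Concluding Remarks}\label{s:conc}

The proof shows what each restriction on $\Pi$ is for. Monotonicity of the partition places every permitted decision on one side of each cell, so that the averages in Lemma~\ref{L:inv} can be ranked. Balance ensures that both endpoints of every cell, including the first and the last, are decisions to which the agent can deviate. The principal's preferences enter only as the integrand in \eqref{E:fub}, which is why they need no shape restrictions.

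\section*{Appendix}

\subsection*{Proof of Theorem 1$'$}
By ($\bar{\rm A}_1$) and Fubini's theorem, the two expressions for the agent's gains in Section~\ref{s:equiv} remain valid. His objectives are therefore continuous in the decision, and the extreme best responses exist. By Lemma~\ref{L:fub}, any pair that satisfies \eqref{E:inv} is nondecreasing and satisfies \eqref{E:main}.

$1.$ The average $m$ need not be monotone, but its sign is. Indeed, $\sgn m(a,b,t)$ is nonincreasing in $t$ by ($\bar{\rm A}_2$). For $a\le b\le c$, the same assumption gives
\[
\sgn m(a,b,t)\le\sgn u(b,t)\le\sgn m(b,c,t).
\]
Since $m(a,c,t)$ is a convex combination of $m(a,b,t)$ and $m(b,c,t)$, it follows that
\[
\sgn m(a,b,t)\le\sgn m(a,c,t)\le\sgn m(b,c,t).
\]
So both chains in the proof of Lemma~\ref{L:inv} hold with each term replaced by its sign and the strict inequality made weak. Every term must then be zero. In the first case, the deviations to $a<y$ and to $t<z$ are both optimal, so neither $y$ nor $z$ is the lowest optimal decision. In the second case, the deviations to $b>y$ and to $t>z$ are both optimal, so neither is the highest. Hence $(\ul y,\ol z)$ and $(\ol y,\ul z)$ satisfy \eqref{E:inv}.

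$2.$ Apply \eqref{E:fub} with $w=1$ to these two pairs and subtract:
\[
\int_0^1(\ol y(t)-\ul y(t))\,\df t=\int_0^1(\ol z(s)-\ul z(s))\,\df s.
\]
If one side vanishes, so does the other. All best responses then agree almost everywhere with the extreme ones, and part 1 applies.

$3.$ In each problem, the agent's objective is the integral of a function whose sign is nonincreasing in the decision, so it is quasiconcave. Every feasible decision between two optimal ones is therefore optimal.

Given a nondecreasing best response $y$, let $z=\min\{z_0,\ol z\}$, where $z_0(s)=\sup\{t:y(t)\le s\}$ and $\sup\varnothing=0$. Since $y$ takes values in $\Pi$, the function $z$ is constant on cells. By part 1, $t<\ul z(s)$ implies $y(t)\le\ol y(t)\le s$. Thus $\ul z\le z\le\ol z$, and $z$ is a best response. If $t<z(s)$, then $y(t)\le s$ by monotonicity. If $t>z(s)$, then either $t>z_0(s)$, so that $y(t)>s$, or $t>\ol z(s)$, so that $y(t)\ge\ul y(t)\ge s$. Hence \eqref{E:inv} holds.

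Given a nondecreasing best response $z$, let $y=\min\{y_0,\ol y\}$, where $y_0(t)=\inf\{s:z(s)>t\}$ and $\inf\varnothing=1$. Since $z(a(s))=z(s)$ and $\Pi$ is closed, $y$ takes values in $\Pi$. By part 1, $s<\ul y(t)$ implies $z(s)\le\ol z(s)\le t$. Thus $\ul y\le y\le\ol y$, and $y$ is a best response. If $s<y(t)$, then $z(s)\le t$. If $s>y(t)$, then either $s>y_0(t)$, so that $z(s)>t$ by monotonicity, or $s>\ol y(t)$, so that $z(s)\ge\ul z(s)\ge t$. Hence \eqref{E:inv} holds again.\qed

\section*{References}

Augias, V. (2026): ``Ironing without Concavity,'' arXiv:2612.15823.

Goldman, M.~B., H.~E. Leland, and D.~S. Sibley (1984): ``Optimal Nonuniform Prices,'' \emph{Review of Economic Studies}, 51, 305--319.

Holmstr\"om, B. (1984): ``On the Theory of Delegation,'' in \emph{Bayesian Models in Economic Theory}, ed. by M. Boyer and R. Kihlstrom, North-Holland, 115--141.

Kamenica, E., and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

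Kleiner, A. (2022): ``Optimal Delegation in a Multidimensional World,'' arXiv:2208.11835.

Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.

Kolotilin, A., and A. Zapechelnyuk (2019): ``Persuasion Meets Delegation,'' arXiv:1902.02628, February 2019 version.

Kolotilin, A., and A. Zapechelnyuk (2025): ``Persuasion Meets Delegation,'' \emph{Econometrica}, 93, 195--228.

Milgrom, P., and C. Shannon (1994): ``Monotone Comparative Statics,'' \emph{Econometrica}, 62, 157--180.

N\"oldeke, G., and L. Samuelson (2007): ``Optimal Bunching without Optimal Control,'' \emph{Journal of Economic Theory}, 134, 405--420.

Wilson, R. (1993): \emph{Nonlinear Pricing}, Oxford University Press.

\end{document}
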